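\documentclass[10pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\Tr}{Tr}

\title{Totally invariant hypersurfaces are free divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Broustet and H\"oring proved that if a reduced hypersurface $D$ of a complex projective manifold $X$ is totally invariant under a polarised endomorphism $f$, then its singular locus is empty or of pure codimension one in $D$. We give a short and elementary proof. After iterating $f$, the trace map makes $\Omega_X(\log D)$ a direct summand of the vector bundle $f_*(\Omega_X(D))$, and a normal hypersurface whose logarithmic one-forms are locally free is smooth. Together with a theorem of Bergner, the splitting also shows that $D$ has normal crossings.
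\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

Consider a complex projective manifold $X$ with a polarised endomorphism, that is, a finite morphism $f\colon X\to X$ such that $f^*L\simeq L^{\otimes q}$ for some ample line bundle $L$ and some integer $q\geq 2$. We study reduced hypersurfaces $D\subset X$ that are totally invariant, in the sense that the sets $f^{-1}(D)$ and $D$ coincide. The model case is a union of coordinate hyperplanes in $\PP^n$, with $f$ raising each coordinate to the $q$-th power.

It was long conjectured that all totally invariant subvarieties of $\PP^n$ are linear. After many partial results, among them \cite{CLN00, Hoe17, Mab23, BH26}, a proof was recently presented by Luo and Meng \cite{LM26}, and a second one by Matsuzawa and Yoshikawa \cite{MY26}. On an arbitrary manifold one can still ask how singular $D$ may be. Broustet and H\"oring showed that the pair $(X,D)$ is log canonical \cite{BH14}, and later obtained the following statement \cite[Thm.~1.2 and Rem.~5.1]{BH26}.

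\begin{theorem}[Broustet--H\"oring]\label{thm:main}
Suppose that a reduced hypersurface $D$ of a projective manifold $X$ is totally invariant under a polarised endomorphism. Then all irreducible components of $D_{\sing}$ are of codimension one in $D$. In particular $D$ cannot be both normal and singular.
\end{theorem}

We derive this theorem from a statement that involves neither dynamics nor projectivity. Following K.~Saito \cite{Sai80}, we call $D$ a \emph{free divisor} if the sheaf $\Omega_X(\log D)$ of logarithmic one-forms (cf.\ Definition~\ref{defn:log}) is locally free.

\begin{theorem}\label{thm:free}
Let $f\colon Y\to X$ be a finite surjective morphism of complex manifolds, and let $D\subset X$ be a reduced hypersurface such that every component of the divisor $f^*D$ has multiplicity at least two. Then $D$ is a free divisor, and all irreducible components of $D_{\sing}$ are of codimension one in $D$.
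\end{theorem}

In the setting of Theorem~\ref{thm:main}, it is observed in \cite[Rem.~5.1]{BH26} that $D$ has normal crossings at the general points of $D_{\sing}$. Once freeness is known, a theorem of Bergner \cite{Ber21} gives this at every point:

\begin{corollary}\label{cor:nc}
Under the assumptions of Theorem~\ref{thm:main}, the divisor $D$ has normal crossings.
\end{corollary}

Passing to the affine cone, we recover the case of divisors in \cite{LM26} and \cite[Thm.~1.1]{MY26}. It contains the three corollaries stated in the introduction of \cite{BH26}.

\begin{corollary}\label{cor:linear}
A reduced hypersurface of $\PP^n$ that is totally invariant under an endomorphism of degree greater than one is, in suitable coordinates, a union of coordinate hyperplanes.
\end{corollary}

\subsection{Strategy of proof}

The papers \cite{LM26, MY26} concern projective space, and the only earlier proof of Theorem~\ref{thm:main} that we know of is the original one. It finds a periodic point in $D_{\sing}$ by theorems of Giraldo--Roeder and Fakhruddin, and determines the roots of the Bernstein--Sato polynomial at this point with the help of log canonicity. It then concludes through the monodromy of the Milnor fibre, the Steenbrink spectrum, A'Campo's theorem and the restriction theorem for minimal exponents.

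Our proof uses none of these tools. In the situation of Theorem~\ref{thm:free}, let $E$ be the reduced preimage of $D$. Pull-back and trace of one-forms give morphisms
\[
\Omega_X(\log D)\xrightarrow{\ f^*\ } f_*\bigl(\Omega_Y(E)\bigr)\xrightarrow{\ \Tr\ }\Omega_X(\log D)
\]
whose composition is multiplication by $\deg f$. The point is that in the middle we allow \emph{all} forms with a simple pole along $E$, logarithmic or not. Their traces are nevertheless logarithmic, because the $e$-th roots of unity add up to zero when $e\geq 2$. The middle sheaf is a vector bundle however singular $E$ may be, so its direct summand $\Omega_X(\log D)$ is one as well. If $D=\{h=0\}$ is normal, then $\Omega_X(\log D)$ is the quotient of $\Omega_X\oplus\cO_X$ by the section $(dh,-h)$. This section therefore has no zero, which says that $D$ is smooth.

The closest earlier result is a lemma of Totaro \cite[Lemma~2.1]{Tot23}, extending his work with Kawakami \cite{KT23}. It splits $\Omega_X(\log D)$ off $f_*\Omega_Y(\log E)$ in order to prove logarithmic Bott vanishing. Matsuzawa and Yoshikawa \cite[Sect.~3]{MY26} use a splitting of the relative Du Bois complex, which they too combine with ramification. What we add is the enlargement of $\Omega_Y(\log E)$ to the locally free sheaf $\Omega_Y(E)$, and the freeness that results. The remaining ideas are classical. The local trace computation is the usual one for cyclic covers \cite[\S 3]{EV92}, and descending the Cohen--Macaulay property by a trace is familiar from invariant theory \cite{HE71}. That a singular free divisor is singular in codimension one is known from work of Terao and Aleksandrov \cite{Ter80, Ale90}. We do not rely on any of these results: Theorems~\ref{thm:main} and~\ref{thm:free} are proved from textbook facts in Sections~\ref{sec:basic}--\ref{sec:proof}.

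\section{Notation and basic facts}\label{sec:basic}

Manifolds are complex and connected, sheaves are analytic, and $\Omega_X$ is the sheaf of holomorphic one-forms. We write $\Omega_X(D)=\Omega_X\otimes\cO_X(D)$. The following standard facts will be used, see \cite[Ch.~7]{GR84} and \cite[\S 23]{Mat86}.

\begin{itemize}
\item \emph{Riemann extension.} On a normal complex space, holomorphic functions extend uniquely across analytic subsets of codimension at least two. Hence so do sections of locally free sheaves.
\item \emph{Serre's criterion.} A reduced hypersurface $D$ of a manifold is normal if and only if $D_{\sing}$ has codimension at least two in $D$.
\item \emph{Flatness.} A finite surjective morphism of manifolds is flat. Hence the direct image of a locally free sheaf is locally free.
\end{itemize}

The polarisation enters only through the next lemma, which is well known (cf.\ \cite[Lemma~2.1]{BH26}).

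\begin{lemma}\label{lem:multiplicity}
Let $f$ be a polarised endomorphism of a projective manifold $X$, with $f^*L\simeq L^{\otimes q}$, and let $D$ be a reduced totally invariant hypersurface. Then $(f^k)^*D=q^kD$ for some $k\geq 1$.
\end{lemma}

\begin{proof}
Since $f$ is finite and $f(D)=D$, it permutes the irreducible components $D_i$ of $D$. Replacing $(f,q)$ by some $(f^k,q^k)$, we may assume that $f(D_i)=D_i$ for all $i$. The divisor $f^*D_i$ is supported in $D$, so it is then equal to $m_iD_i$ for some integer $m_i$. Put $n=\dim X$. From $(f^*L)^n=q^nL^n$ we get $\deg f=q^n$, hence
\[
m_i\,q^{n-1}\,(D_i\cdot L^{n-1})=f^*D_i\cdot (f^*L)^{n-1}=q^n\,(D_i\cdot L^{n-1}).
\]
As $L$ is ample, this gives $m_i=q$.
\end{proof}

We also recall what a finite morphism looks like in codimension one.

\begin{lemma}\label{lem:local-form}
Let $f\colon Y\to X$ be a finite surjective morphism of $n$-dimensional manifolds, and let $B\subset X$ be a reduced hypersurface. There is an analytic subset $Z\subset X$ of codimension at least two with the following property. Every $x\in B\setminus Z$ is the centre of coordinates $(z_1,\dots,z_n)$ with $B=\{z_1=0\}$, and every $y\in f^{-1}(x)$ is the centre of coordinates in which
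\begin{equation}\label{eq:local-form}
f(t,z_2,\dots,z_n)=(t^e,z_2,\dots,z_n)
\end{equation}
for some $e=e(y)\geq 1$.
\end{lemma}

\begin{proof}
Let $B'$ be the reduced preimage of $B$, and let $W\subset B'$ be the analytic set of points where $B'$ is singular or $f|_{B'}$ is not an immersion. It is nowhere dense in $B'$ because $f$ has finite fibres. So $Z:=B_{\sing}\cup f(W)$ has codimension at least two in $X$.

At $x\in B\setminus Z$ choose coordinates with $B=\{z_1=0\}$. Near $y$ the function $z_1\circ f$ vanishes exactly on the smooth hypersurface $B'$. Since units have local roots, it equals $t^e$ for a reduced equation $t$ of $B'$. The map $B'\to B$ is a local isomorphism at $y$, so $t, z_2\circ f,\dots,z_n\circ f$ are coordinates.
\end{proof}

\section{Logarithmic forms}\label{sec:log}

Throughout this section $D$ is a reduced hypersurface in a manifold $X$, and $h$ is a reduced local equation of $D$.

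\begin{definition}[{\cite[\S 1]{Sai80}}]\label{defn:log}
A local section $\omega$ of $\Omega_X(D)$ is \emph{logarithmic} if $dh\wedge\omega$ is holomorphic. This condition does not depend on $h$, and defines a subsheaf $\Omega_X(\log D)\subset\Omega_X(D)$.
\end{definition}

\begin{remark}\label{rem:log}
Three properties follow directly from the definition.
\begin{enumerate}
\item The sheaf $\Omega_X(\log D)$ is coherent, being locally the kernel of the morphism $dh\wedge\colon\Omega_X(D)\to\Omega^2_X(D)/\Omega^2_X$.
\item Logarithmic forms extend uniquely across analytic subsets of codimension at least two in $X$: apply Riemann extension to $h\omega$ and $dh\wedge\omega$.
\item At a smooth point of $D$, take coordinates with $h=z_1$. Then $\Omega_X(\log D)$ has the basis $dz_1/z_1,dz_2,\dots,dz_n$, so a logarithmic form can be written as $\omega=\eta+a\,dh/h$ with $\eta$ and $a$ holomorphic. The function $a|_D$ is determined by $\omega$, since $h\omega=a\,dh$ at the points of $D$. We obtain a holomorphic function on $D\setminus D_{\sing}$, the \emph{residue} of $\omega$. It is zero if and only if $\omega$ is holomorphic outside $D_{\sing}$, hence everywhere.
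\end{enumerate}
\end{remark}

The following is a special case of the results of Terao and Aleksandrov mentioned in the introduction. We prove it directly.

\begin{proposition}\label{prop:normal-free}
If $D$ is normal and $\Omega_X(\log D)$ is locally free, then $D$ is smooth.
\end{proposition}

\begin{proof}
We work near a point $x\in D$, and claim that the sequence
\[
0\longrightarrow\cO_X\xrightarrow{\ 1\,\mapsto\,(dh,\,-h)\ }\Omega_X\oplus\cO_X\xrightarrow{\ (\eta,a)\,\mapsto\,\eta+a\,dh/h\ }\Omega_X(\log D)\longrightarrow 0
\]
is exact. It is clearly a complex whose first map is injective. If $\eta+a\,dh/h=0$, taking residues shows that $a$ vanishes on $D$. Thus $a=-bh$ for a holomorphic function $b$, and $\eta=b\,dh$. This is exactness in the middle.

Let now $\omega$ be a logarithmic form. Since $D$ is normal, the residue of $\omega$ extends to a holomorphic function on $D$, which is locally the restriction of a holomorphic function $a$ on $X$. Then $\omega-a\,dh/h$ has residue zero, so it is holomorphic. This proves the claim.

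Since the last term is locally free, the sequence splits near $x$. Therefore the section $(dh,-h)$ does not vanish at $x$. As $h(x)=0$, we get $dh(x)\neq 0$.
\end{proof}

\section{A splitting lemma for logarithmic forms}\label{sec:splitting}

We come to the main step of the proof.

\begin{lemma}\label{lem:splitting}
Let $f\colon Y\to X$ be a finite surjective morphism of manifolds, let $D\subset X$ be a reduced hypersurface, and let $E\subset Y$ be its reduced preimage. If $f^*D\geq 2E$, then $\Omega_X(\log D)$ is a direct summand of the $\cO_X$-module $f_*\bigl(\Omega_Y(E)\bigr)$.
\end{lemma}

\begin{proof}
Let $B\subset X$ be the union of $D$ and the image of the ramification divisor of $f$. It is a hypersurface, and $f$ is an unramified covering over $X\setminus B$. Let $Z$ be the set given by Lemma~\ref{lem:local-form}. Both $Z$ and $f^{-1}(Z)$ have codimension at least two, so local sections of $\Omega_X(\log D)$ and of $f_*(\Omega_Y(E))$ extend uniquely across $Z$. The same then holds for morphisms between these sheaves, so we may remove $Z$ and assume that it is empty.

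Now $f$ has the form \eqref{eq:local-form} at every point $y$ lying over a point $x\in B$. If $x\in D$, then locally $D=\{z_1=0\}$ and $E=\{t=0\}$, and the hypothesis says that $e\geq 2$.

\emph{The pull-back.} Since $f^*(dz_1/z_1)=e\,dt/t$, pulling back forms gives a morphism $f^*\colon\Omega_X(\log D)\to f_*(\Omega_Y(E))$.

\emph{The trace.} Let $U\subset X$ be open, and let $\eta$ be a section of $\Omega_Y(E)$ on $f^{-1}(U)$. Define a holomorphic one-form on $U\setminus B$ by
\[
\Tr\eta:=\sum_\sigma\sigma^*\eta,
\]
where $\sigma$ runs over the local inverse branches of $f$. This operation is $\cO_X$-linear, and $\Tr(f^*\omega)=(\deg f)\,\omega$. We claim that $\Tr\eta$ extends to a section of $\Omega_X(\log D)$ on $U$. Granting this, $\frac{1}{\deg f}\Tr$ is a left inverse of $f^*$ and the lemma follows.

\emph{Proof of the claim.} Near a point $x\in U\cap B$, the form $\Tr\eta$ is a sum of contributions, one for each $y\in f^{-1}(x)$. Fix $y$, and expand $\eta$ as a Laurent series in the coordinate $t$ of \eqref{eq:local-form}:
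\[
\eta=\sum_{k\in\Z}t^k\Bigl(a_k\,\frac{dt}{t}+\beta_k\Bigr).
\]
Here the $a_k$ are holomorphic functions and the $\beta_k$ are holomorphic one-forms in the variables $z_2,\dots,z_n$. The inverse branches near $y$ differ by the substitutions $t\mapsto\zeta t$ with $\zeta^e=1$. The sum $\sum_\zeta\zeta^k$ equals $e$ if $e$ divides $k$, and is zero otherwise. So the contribution of $y$ is
\begin{equation}\label{eq:trace}
\sum_{m\in\Z}z_1^m\Bigl(a_{me}\,\frac{dz_1}{z_1}+e\,\beta_{me}\Bigr).
\end{equation}

If $x\notin D$, then $\eta$ is holomorphic at $y$. Thus $a_k=0$ for $k\leq 0$ and $\beta_k=0$ for $k<0$, and \eqref{eq:trace} is holomorphic.

If $x\in D$, then $t\eta$ is holomorphic at $y$. Thus the only coefficient of negative index that can be nonzero is $\beta_{-1}$. Since $e\geq 2$, it does not occur in \eqref{eq:trace}. Only terms with $m\geq 0$ remain, so \eqref{eq:trace} is logarithmic.
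\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Let $E$ be the reduced preimage of $D$. By flatness the sheaf $f_*(\Omega_Y(E))$ is locally free. By Lemma~\ref{lem:splitting} the coherent sheaf $\Omega_X(\log D)$ is a direct summand of it, so it is locally free too.

Let $S$ be the union of those irreducible components of $D_{\sing}$ that have codimension one in $D$. By Serre's criterion the hypersurface $D\setminus S$ of $X\setminus S$ is normal, so it is smooth by Proposition~\ref{prop:normal-free}. Hence $D_{\sing}=S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:multiplicity} an iterate of the endomorphism satisfies the hypothesis of Theorem~\ref{thm:free}, which gives the first assertion. If $D$ is normal, then $D_{\sing}$ has no component of codimension one in $D$, so it is empty.
\end{proof}

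\begin{remark}
The identity map shows that the hypothesis on multiplicities cannot be dropped from Theorem~\ref{thm:free}. The hypothesis holds for the map $\C^n\to\C^n$ given by the elementary symmetric functions, with $D$ the discriminant. In this case freeness is classical \cite{Sai80}. For $n=3$ the discriminant is the product of a cusp and a line, so the assumptions of Theorem~\ref{thm:free} alone do not imply normal crossings.
\end{remark}

\section{Normal crossings and linearity}\label{sec:nc}

This section proves the two corollaries, and is not needed for Theorems~\ref{thm:main} and~\ref{thm:free}. A hypersurface has \emph{normal crossings} if near each of its points it is given by $z_1\cdots z_r=0$ in suitable analytic coordinates. We use the following result.

\begin{theorem}[Bergner \cite{Ber21}]\label{thm:bergner}
Let $X$ be a normal quasi-projective complex variety, and let $D$ be a reduced divisor such that $(X,D)$ is log canonical and the sheaf of reflexive logarithmic one-forms is locally free. Then $(X,D)$ is toroidal, that is, locally analytically isomorphic to a toric variety with its toric boundary.
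\end{theorem}

For smooth $X$ the sheaf in question is $\Omega_X(\log D)$, by Remark~\ref{rem:log}. In order to treat affine cones we do not assume that $X$ is projective.

\begin{proposition}\label{prop:nc}
Let $f\colon X\to X$ be a finite surjective morphism of a smooth quasi-projective variety, and let $D$ be a reduced divisor with $f^*D=qD$ for some $q\geq 2$. Then $D$ has normal crossings.
\end{proposition}

\begin{proof}
We first check that $(X,D)$ is log canonical (cf.\ \cite[Cor.~3.3]{BH14}). The ramification divisor of $f^k$ has the form $(q^k-1)D+R_k$ with $R_k\geq 0$, so
\[
(f^k)^*\bigl(K_X+(1-q^{-k})D\bigr)=K_X-R_k.
\]
By \cite[Prop.~5.20]{KM98}, if $g$ is a finite surjective morphism of normal varieties and $g^*(K_X+\Delta)=K_{X'}+\Delta'$ for $\Q$-divisors $\Delta,\Delta'$, not necessarily effective, then $(X,\Delta)$ is log canonical if and only if $(X',\Delta')$ is. Since $X$ is smooth, $(X,-R_k)$ is log canonical. Hence so is $(X,(1-q^{-k})D)$. Discrepancies depend continuously on the coefficient of $D$, so we can let $k$ tend to infinity.

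By Theorem~\ref{thm:free} the divisor $D$ is free, so $(X,D)$ is toroidal by Theorem~\ref{thm:bergner}. At a smooth point of a toric variety the toric boundary has normal crossings.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nc}]
Apply Proposition~\ref{prop:nc} to the iterate given by Lemma~\ref{lem:multiplicity}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
Let $P$ be a reduced homogeneous equation of the hypersurface. The endomorphism is given by $n+1$ forms of degree $q\geq 2$ whose only common zero is the origin. They define a finite surjective morphism $F\colon\C^{n+1}\to\C^{n+1}$. By Lemma~\ref{lem:multiplicity} we may assume, after iterating, that $P\circ F=cP^q$ with $c\in\C^*$. By Proposition~\ref{prop:nc} the cone $\{P=0\}\subset\C^{n+1}$ has normal crossings at the origin. Thus $P=u\,z_1\cdots z_r$ for a unit $u$ and local coordinates $z_i$ centred at the origin. Comparing the terms of lowest degree shows that the homogeneous polynomial $P$ is a product of $r$ linearly independent linear forms.
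\end{proof}

\end{document}
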